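\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathcal{C}}

\title[On the conjectures of K\v{r}\'{\i}\v{z} and Thomas]{On the conjectures of K\v{r}\'{\i}\v{z} and Thomas regarding finite structures with labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1990 K\v{r}\'{\i}\v{z} and Thomas made two conjectures to the effect that labelling a category of finite structures by a well quasi-order (wqo) can always be reduced to labelling it by an ordinal. We show that the reduction of a wqo $A$ to its maximal order type $o(A)$ fails, both for the property of being wqo and for the resulting order type.

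There is a category of finite sets and injections that is wqo when labelled by two comparable elements, but has an infinite antichain when labelled by two incomparable ones. The same happens for every finite partial order that is not a chain, and for infinite wqo's of arbitrarily large countable type. Among categories that are wqo under every wqo of labels, the order type obtained from two comparable labels can stay bounded while the one obtained from two incomparable labels exceeds any given countable ordinal. The proofs replace a sequence of labelled structures by the sets of patterns that occur in it unboundedly often, and then unwind these sets into a transfinite sequence of labels.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quasi-order is a \emph{well quasi-order} (wqo) if every infinite sequence $x_0,x_1,\dots$ in it has a pair $i<j$ with $x_i\le x_j$. Many theorems about wqo's share one form: if $A$ is wqo, then so is some class of finite structures with labels in $A$. Higman's Lemma \cite{higman} says this of words, and Kruskal's Theorem \cite{kruskal} of trees. Such theorems have quantitative versions. De Jongh and Parikh \cite{djp} proved that a wqo $A$ has a longest linear extension, whose length $o(A)$ is the \emph{maximal order type} of $A$. For tuples and words \cite{djp,schmidt}, and for finite multisets \cite{weiermann}, the maximal order type of the labelled structures depends on $A$ only through $o(A)$. In these cases one may as well assume that the labels are ordinals.

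K\v{r}\'{\i}\v{z} and Thomas \cite{kt} studied this phenomenon for \emph{QO-categories}, that is, concrete categories with finite objects and injective morphisms. Such a category $\C$ and a quasi-order $A$ give a quasi-order $\C(A)$ of labelled objects. They made two conjectures, saying that labelling by a wqo can always be reduced to labelling by ordinals. We take the conjectures in the following form, for every QO-category $\C$ and every wqo $A$ (the wording is ours).
\begin{itemize}
\item[(KT1)] $\C(A)$ is wqo if and only if $\C(o(A))$ is wqo.
\item[(KT2)] If $\C(A)$ is wqo, then $o(\C(A))=o(\C(o(A)))$.
\end{itemize}
Passing to a linear extension of $A$ only adds comparabilities. So the content of both statements is that incomparable labels are no harder than comparable ones.

K\v{r}\'{\i}\v{z} and Thomas proved their conjectures for a broad class of QO-categories, and proved weaker forms of them in general. Soon afterwards K\v{r}\'{\i}\v{z} and Sgall \cite{ks} showed that a QO-category can be wqo for small sets of labels and fail to be so for larger ones. This is compatible with (KT1) and (KT2), which compare label sets of the same type. The related conjecture of Pouzet \cite{pouzet}, on the number of labels needed to test a hereditary class, has seen much recent work (see \cite{lopez,dumas-lopez}). We know of no proof or refutation of (KT1) or (KT2) for general QO-categories.

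In this paper we refute both. The following is a simplified statement of Theorems \ref{theo:first} and \ref{theo:second}.
\begin{itemize}
\item For every finite partial order $P$ with $n$ elements that is not a chain, there is a QO-category $\C$ such that $\C(n)$ is wqo and $\C(P)$ has an infinite antichain.
\item If $A$ is the disjoint union of two copies of a countable ordinal $\delta=\omega^\alpha$, so that $o(A)=\delta\cdot 2$, there is a QO-category $\C$ such that $\C(\beta)$ is wqo for all $\beta<\delta\cdot 3$ and $\C(A)$ is not wqo.
\item For $P$ as above, there are QO-categories $\C$ that are wqo under every wqo of labels, for which $o(\C(n))$ is below a fixed countable ordinal while $o(\C(P))$ is as large a countable ordinal as we please.
\end{itemize}
One could also read the reduction to ordinals loosely, and let the ordinal depend on $\C$. In that form it is true. We give a short proof in Appendix \ref{app:omega1} for completeness. It is a weaker form of the kind treated in \cite{kt}, and we claim no novelty for it.

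Our method has a parallel in the work of Pakhomov and Sold\`a \cite{ps} on Nash-Williams' Theorem on sequences with finite range \cite{nw-finite}. They replace a transfinite sequence by an iterated set recording what occurs cofinally in it. They then pass between such sets and the labels themselves by \emph{winding} and \emph{unwinding}. The parallel is with the first level of their hierarchy, where passing to limit downsets is a device that goes back to Rado \cite{rado}. In Section \ref{sec:ladders} we attach a category to a system of constraints on pairs of labels, which we call a \emph{ladder}. A solution of the ladder winds into an infinite antichain of labelled objects. Conversely, the patterns that occur unboundedly often in a bad sequence of labelled objects unwind into a solution. As in \cite{ks}, this produces categories whose behaviour depends on the labels. In Section \ref{sec:counter} we exhibit ladders that can tell $A$ from $o(A)$. They exploit one fact: in the square of a chain, two diagonal points cannot be added one after the other to a downset.

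\section{Preliminaries}

\subsection{Basic definitions}

We work in $\mathsf{ZFC}$. An ordinal, and in particular a natural number $n$, is regarded as the chain of its predecessors. Products of quasi-orders are ordered componentwise. A finite or infinite sequence $(x_i)$ is \emph{bad} if $x_i\not\le x_j$ whenever $i<j$, and \emph{good} otherwise. For $p=(x,y)$ we write $\bar p=(y,x)$, and we call a set of pairs \emph{symmetric} if it is closed under $p\mapsto\bar p$.

\begin{Definition}
A \emph{QO-category} $\C$ consists of objects, each with a finite underlying set, and of injections between these sets, called morphisms, which include the identities and are closed under composition.

For a quasi-order $B$, the elements of $\C(B)$ are the pairs $(a,\ell)$ where $a$ is an object and $\ell\colon a\to B$. A map $\varphi\colon a\to a'$ is \emph{inflationary at $x$}, with respect to $\ell$ and $\ell'$, if $\ell(x)\le\ell'(\varphi(x))$. It is \emph{inflationary} if this holds at every point. We put $(a,\ell)\le(a',\ell')$ if there is an inflationary morphism from $a$ to $a'$.
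\end{Definition}

If $P$ is a partial order and $(A_p)_{p\in P}$ are disjoint partial orders, $\sum_{p\in P}A_p$ is their union, ordered so that each $A_p$ keeps its order and $A_p$ lies entirely below $A_q$ when $p<q$. There are no other comparabilities.

\subsection{Two tools: Higman's Lemma and maximal order types}

We use freely that finite products of wqo's are wqo, that every upward closed subset of a wqo is generated by finitely many elements, and that every infinite sequence in a wqo has a weakly increasing infinite subsequence. We need Higman's Lemma only for multisets.

\begin{Theorem}[\cite{higman}]\label{theo:higman}
If $B$ is wqo, then the finite $B$-labelled sets are wqo under inflationary injections.
\end{Theorem}

For a wqo $X$, the ordinal $o(X)$ is the supremum of the types of the linear extensions of $X$, taken modulo equivalence. We write $\oplus$ and $\otimes$ for natural sum and natural product. The following facts are standard; see \cite{djp,kt-types}.

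\begin{Theorem}\label{theo:mot}
Let $X$ and $Y$ be wqo's.
\begin{enumerate}
\item Some linear extension of $X$ has type $o(X)$.
\item If $(x_\sigma)_{\sigma<\lambda}$ is a family in $X$ with $x_\sigma\not\le x_\tau$ for all $\tau<\sigma$, then $\lambda\le o(X)$.
\item If $X=X_0\cup X_1$, then $o(X_0)\le o(X)\le o(X_0)\oplus o(X_1)$.
\item $o(X\times Y)=o(X)\otimes o(Y)$.
\item $o(X)$ is the rank of the tree of finite bad sequences in $X$.
\end{enumerate}
\end{Theorem}

\section{Ladders and their categories}\label{sec:ladders}

In this section we turn the question whether a system of constraints can be solved in $B$ into the question whether a certain $\C(B)$ is wqo.

\begin{Definition}
A \emph{ladder} is a pair $L=(\lambda,C)$, where $\lambda$ is a non-zero countable ordinal and $C$ is a finite subset of $\lambda$. The elements of $\lambda$ are called \emph{levels}. Two levels $\tau<\sigma$ are \emph{separated} if $\tau<c\le\sigma$ for some $c\in C$.

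A \emph{solution} of $L$ in a quasi-order $B$ is a family $(p_\sigma)_{\sigma<\lambda}$ in $B^2$ such that, for all $\tau<\sigma$,
\begin{enumerate}
\item $p_\sigma\not\le p_\tau$, and
\item $p_\sigma\not\le\bar p_\tau$ if $\tau$ and $\sigma$ are separated.
\end{enumerate}
\end{Definition}

If $C$ is empty and $B$ is wqo, a solution exists exactly when $\lambda\le o(B)\otimes o(B)$. So it is the second condition that allows a ladder to see more of $B$ than $o(B)$. The smallest case already shows the idea.

\begin{Example}
Let $L=(4,\{1,2\})$, so that any two levels other than $2$ and $3$ are separated. If $a$ and $b$ are incomparable, then $(a,a),(b,b),(a,b),(b,a)$ is a solution. There is no solution in the chain $0<1$. Indeed, $p_1$ is not $(0,0)$, since $p_1\not\le p_0$. So every pair other than $(1,1)$ is below $p_1$ or $\bar p_1$, which forces $p_2=(1,1)$. But then $p_3\le p_2$.
\end{Example}

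\subsection{Block maps}

Fix a ladder $L=(\lambda,C)$, together with finite sets $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ whose union is $\lambda$ and such that $C\cup\{0\}\subseteq\Sigma_0$. If $\lambda$ is finite we take $\Sigma_0=\lambda$.

\begin{Definition}
For $N\ge1$ let $a_N=\Sigma_N\times N\times 2$. The set $\{(\sigma,k,0),(\sigma,k,1)\}$ is a \emph{block of level $\sigma$}, so that $a_N$ has $N$ blocks of each level in $\Sigma_N$. Under a labelling $\ell$, the \emph{pattern} of this block is the pair $(\ell(\sigma,k,0),\ell(\sigma,k,1))$.

A \emph{block map} is an injection $\varphi\colon a_N\to a_{N'}$, with $N\le N'$, that maps every block onto a block. It \emph{twists} a block if it changes the last coordinate of its two points. For $r\in\omega$, we say that $\varphi$ is \emph{$r$-tame} if the following hold whenever it sends a block of level $\sigma$ to a block of level $\sigma'$:
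\begin{itemize}
\item[(T1)] for every $\rho\in\Sigma_r$, if $\sigma<\rho$ then $\sigma'<\rho$, and if $\sigma\le\rho$ then $\sigma'\le\rho$;
\item[(T2)] if the block is twisted, then $\sigma'<c\le\sigma$ for some $c\in C$.
\end{itemize}
We say that $\varphi$ is \emph{$r$-falling} if it is $r$-tame and there is $\rho\in\Sigma_r$ such that at most $r$ blocks of level $\rho$ are sent to level $\rho$.
\end{Definition}

An $r$-tame map is $r'$-tame for all $r'\le r$. By (T1), the other blocks of level $\rho$ in the last clause are sent to levels below $\rho$.

\begin{Lemma}\label{lem:compose}
If $\varphi\colon a_N\to a_{N'}$ and $\psi\colon a_{N'}\to a_{N''}$ are $r$-tame, then so is $\psi\circ\varphi$. If moreover one of them is $r$-falling, then so is $\psi\circ\varphi$.
\end{Lemma}
\begin{proof}
Follow a block through the levels $\sigma,\sigma',\sigma''$. Condition (T1) is clearly preserved. If $\psi\circ\varphi$ twists the block, then exactly one of the two maps does.
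\begin{itemize}
\item If it is $\varphi$, then $\sigma'<c\le\sigma$ for some $c\in C\subseteq\Sigma_r$. By (T1) for $\psi$ we have $\sigma''<c$.
\item If it is $\psi$, then $\sigma''<c\le\sigma'$ for some $c\in C$. By (T1) for $\varphi$ we have $c\le\sigma$.
\end{itemize}
This proves (T2).

Now let $\rho\in\Sigma_r$ witness that $\varphi$ or $\psi$ is $r$-falling, and suppose $\sigma=\sigma''=\rho$. By (T1) we have $\sigma'\le\rho$, and $\sigma'<\rho$ would give $\sigma''<\rho$. So the block stays at level $\rho$ in both steps. Since the maps are injective, there are at most $r$ such blocks.
\end{proof}

\subsection{The categories $\C_{L,\sqsubseteq}$}

For (KT1) it would be enough to demand that every morphism between different objects be falling. For (KT2) we must relax this demand along a prescribed partial order.

\begin{Definition}\label{def:category}
A \emph{schedule} is a partial order $\sqsubseteq$ on the positive integers such that $N\sqsubseteq N'$ implies $N\le N'$. For $N\le N'$ we put
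\[
d(N,N')=\min\bigl(\{N\}\cup\{K: K\sqsubseteq N\text{ and }K\not\sqsubseteq N'\}\bigr).
\]
The objects of $\C_{L,\sqsubseteq}$ are the sets $a_N$, for $N\ge1$. A map $a_N\to a_{N'}$ is a morphism if $N\le N'$, it is a block map, and at least one of the following holds:
\begin{itemize}
\item[(M1)] it is $r$-falling for some $r<d(N,N')$;
\item[(M2)] $N\sqsubseteq N'$ and it is $N$-tame.
\end{itemize}
We write $\C_L$ for $\C_{L,\sqsubseteq}$ when $\sqsubseteq$ is equality.
\end{Definition}

\begin{Lemma}
$\C_{L,\sqsubseteq}$ is a QO-category.
\end{Lemma}
\begin{proof}
Identities satisfy (M2). Note that $N\sqsubseteq N'$ implies $d(N,N')=N$. We also have
\begin{equation}\label{eq:ultra}
d(N,N'')\ge\min\{d(N,N'),d(N',N'')\}\qquad\text{for }N\le N'\le N''.
\end{equation}
This is clear if $d(N,N'')=N$. Otherwise $K=d(N,N'')$ satisfies $K\sqsubseteq N$ and $K\not\sqsubseteq N''$. If $K\not\sqsubseteq N'$ then $d(N,N')\le K$, and if $K\sqsubseteq N'$ then $d(N',N'')\le K$.

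Let $\varphi\colon a_N\to a_{N'}$ and $\psi\colon a_{N'}\to a_{N''}$ be morphisms. We apply Lemma \ref{lem:compose} and \eqref{eq:ultra} by cases.
\begin{itemize}
\item If both satisfy (M2), so does $\psi\circ\varphi$.
\item If both satisfy (M1), with parameters $r$ and $r'$, then $\psi\circ\varphi$ satisfies (M1) with parameter $\min\{r,r'\}$.
\item Suppose $\varphi$ satisfies (M1) with parameter $r$ and $\psi$ satisfies (M2). Then $r<d(N,N')\le N'=d(N',N'')$. So $\psi$ is $r$-tame, and $\psi\circ\varphi$ satisfies (M1) with parameter $r$.
\item Suppose $\varphi$ satisfies (M2) and $\psi$ satisfies (M1) with parameter $r$. If $r<N=d(N,N')$, then $\psi\circ\varphi$ satisfies (M1) with parameter $r$. If $r\ge N$, then $d(N',N'')>N$, so $N\sqsubseteq N'$ implies $N\sqsubseteq N''$. Since $\psi$ is $N$-tame, $\psi\circ\varphi$ satisfies (M2).\qedhere
\end{itemize}
\end{proof}

\subsection{Winding of solutions and unwinding of sequences}

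We now move between solutions of $L$ and sequences of labelled objects. The first direction is the easier one.

\begin{Lemma}\label{lem:winding}
If $L$ has a solution in $B$, then the positive integers ordered by $\sqsubseteq$ embed into $\C_{L,\sqsubseteq}(B)$.
\end{Lemma}
\begin{proof}
Let $(p_\sigma)_{\sigma<\lambda}$ be a solution, and let $\ell_N$ give every block of level $\sigma$ in $a_N$ the pattern $p_\sigma$. If $N\sqsubseteq N'$, the inclusion of $a_N$ into $a_{N'}$ is inflationary and satisfies (M2).

Suppose $N\not\sqsubseteq N'$, and let $\varphi\colon a_N\to a_{N'}$ be a morphism. Then $\varphi$ is $r$-falling for some $r<N$, witnessed by some $\rho\in\Sigma_r\subseteq\Sigma_N$. There are $N$ blocks of level $\rho$, so one of them is sent to a level $\tau<\rho$. If it is not twisted, then $\varphi$ is not inflationary because $p_\rho\not\le p_\tau$. If it is twisted, then $\tau$ and $\rho$ are separated by (T2), and $\varphi$ is not inflationary because $p_\rho\not\le\bar p_\tau$.

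Hence $(a_N,\ell_N)\le(a_{N'},\ell_{N'})$ if and only if $N\sqsubseteq N'$.
\end{proof}

\begin{Lemma}\label{lem:unwinding}
If $B$ is wqo and $L$ has no solution in $B$, then $\C_{L,\sqsubseteq}(B)$ is wqo for every schedule $\sqsubseteq$.
\end{Lemma}
\begin{proof}
Let $(a_{N_i},\ell_i)_{i\in\omega}$ be a sequence in $\C_{L,\sqsubseteq}(B)$. If some $N$ occurs infinitely often, an identity morphism gives a good pair, since $B^{a_N}$ is wqo. So we assume that $N_i$ is strictly increasing.

We first extract the patterns that occur unboundedly often. For $\sigma<\lambda$ and $p\in B^2$, let $n_i(\sigma,p)$ be the number of blocks of level $\sigma$ in the $i$-th term whose pattern is $\ge p$. There are countably many levels. By Theorem \ref{theo:higman} and diagonalization, we may assume that for each $\sigma$ the multisets of patterns of level $\sigma$ are weakly increasing from some term on. Then each $n_i(\sigma,p)$ is eventually non-decreasing in $i$, so it is bounded or tends to infinity. Put
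\[
G_\sigma=\{p\in B^2: n_i(\sigma,p)\to\infty\}.
\]
This is a downset of $B^2$, and it does not change when we pass to a subsequence. Its complement is generated by finitely many patterns $e$, and for each of them $n_i(\sigma,e)$ is bounded. Hence there is $t_\sigma\in\omega$ such that every term has at most $t_\sigma$ blocks of level $\sigma$ with pattern outside $G_\sigma$.

Next we unwind. Let $H_\sigma$ be the set of all $p\in B^2$ for which there is $\tau<\sigma$ such that
\begin{equation}\label{eq:H}
p\in G_\tau,\qquad\text{or}\qquad\bar p\in G_\tau\text{ and }\tau,\sigma\text{ are separated.}
\end{equation}
Suppose that we could pick $p_\sigma\in G_\sigma\setminus H_\sigma$ for every $\sigma<\lambda$, and let $\tau<\sigma$. Then $p_\sigma\le p_\tau$ would give $p_\sigma\in G_\tau$, and $p_\sigma\le\bar p_\tau$ would give $\bar p_\sigma\in G_\tau$. So $(p_\sigma)_{\sigma<\lambda}$ would be a solution of $L$. As there is none, some level $\rho$ satisfies
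\[
G_\rho\subseteq H_\rho .
\]

Finally we build a morphism. Fix $r\ge t_\rho$ with $\rho\in\Sigma_r$. Call two levels \emph{similar} if they compare in the same way with each element of $\Sigma_r$; there are finitely many similarity classes. By the pigeonhole principle and Theorem \ref{theo:higman}, we may pass to a subsequence and renumber it so that:
\begin{enumerate}
\item $N_0>r$, and the set $\{K\le r:K\sqsubseteq N_i\}$ does not depend on $i$;
\item for each $j>0$ there is an inflationary block map $\iota_j\colon a_{N_0}\to a_{N_j}$ that twists no block and sends each block to one of similar level.
\end{enumerate}
By (1) we have $d(N_0,N_j)>r$ for all $j>0$. By (2) each $\iota_j$ is $r$-tame.

Let $M$ be the number of blocks of $a_{N_0}$. Call a block of $a_{N_0}$ \emph{movable} if it has level $\rho$ and its pattern $p$ is in $G_\rho$. Such a $p$ is in $H_\rho$, so we can fix a level $\tau<\rho$ satisfying \eqref{eq:H} with $\sigma=\rho$. For all large $j$, the $j$-th term then has at least $2M$ blocks of level $\tau$ onto which the given block can be mapped in an inflationary way. A twist is needed only in the second case of \eqref{eq:H}, and there (T2) allows it.

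Take $j$ large enough for all movable blocks. Modify $\iota_j$ by sending the movable blocks to distinct such targets outside the range of $\iota_j$. The resulting block map is inflationary and $r$-tame. The only blocks of level $\rho$ that it sends to level $\rho$ are those that are not movable, and there are at most $t_\rho\le r$ of these. So it satisfies (M1), and the sequence is good.
\end{proof}

Taking equality as the schedule, we obtain the main result of this section.

\begin{Theorem}\label{theo:transfer}
For every ladder $L$ and every wqo $B$, the following are equivalent:
\begin{enumerate}
\item $L$ has no solution in $B$;
\item $\C_L(B)$ is wqo;
\item $\C_L(B)$ has no infinite antichain.
\end{enumerate}
\end{Theorem}
\begin{proof}
Lemma \ref{lem:unwinding} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Lemma \ref{lem:winding} gives (3)$\Rightarrow$(1).
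\end{proof}

\section{The counterexamples}\label{sec:counter}

Throughout this section, $P$ is a finite partial order with $n$ elements that is not a chain, and $\delta=\omega^\alpha$ with $\alpha$ countable. We allow $\delta=1$. We let
\[
A=\sum_{p\in P}A_p,
\]
where each $A_p$ is a well partial order with $o(A_p)=\delta$. Then $o(A)=\delta\cdot n$: a linear extension of $P$ gives the lower bound, and Theorem \ref{theo:mot}(3) the upper bound. If $\delta=1$, then $A$ is isomorphic to $P$. We put $\theta=\delta\otimes\delta=\omega^{\alpha\oplus\alpha}$, and note that the ordinals below $\theta$ are closed under $\oplus$.

\subsection{A ladder that detects incomparability}

Fix incomparable $a,b\in P$, and let
\[
E=\{(x,y)\in P^2: x,y\le a\}\cup\{(x,y)\in P^2: x,y\le b\}.
\]
This is a symmetric downset of $P^2$. The pairs $(a,a)$ and $(b,b)$ are maximal in it, and it does not contain $(a,b)$. Put $m=|E|-2$, so that $m+2<n^2$. We can then list $P^2$ along a linear extension $u_0,\dots,u_{n^2-1}$ that starts with $E$ and has $u_m=(a,a)$ and $u_{m+1}=(b,b)$. Its initial segments of lengths $m$, $m+1$ and $m+2$ are all symmetric. We define
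\[
L(P,\delta)=\bigl(\theta\cdot n^2,\ \{\theta\cdot m,\ \theta\cdot(m+1),\ \theta\cdot(m+2)\}\bigr).
\]

\begin{Lemma}\label{lem:solvable}
$L(P,\delta)$ has a solution in $A$.
\end{Lemma}
\begin{proof}
For $u_k=(p,q)$ let $R_k=A_p\times A_q$. By Theorem \ref{theo:mot}, $R_k$ has a linear extension of type $\theta$; let $p_{\theta\cdot k+\xi}$ be its $\xi$-th element. If an element of $R_k$ is below an element of $R_l$, then $u_k\le u_l$ in $P^2$, and so $k\le l$. Hence $p_\sigma\not\le p_\tau$ for $\tau<\sigma$.

Now let $\tau<\theta\cdot k\le\sigma$ with $k\in\{m,m+1,m+2\}$. Since $\{u_l:l<k\}$ is symmetric, $\bar p_\tau$ lies in some $R_l$ with $l<k$. On the other hand, $p_\sigma$ lies in some $R_{l'}$ with $l'\ge k$. Thus $p_\sigma\not\le\bar p_\tau$.
\end{proof}

\begin{Lemma}\label{lem:unsolvable}
$L(P,\delta)$ has no solution in any ordinal $\beta<\delta\cdot(n+1)$.
\end{Lemma}
\begin{proof}
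Enlarging $\beta$, we may assume that $\beta=\delta\cdot n+\varepsilon$ with $\varepsilon<\delta$. Suppose that $(p_\sigma)$ is a solution. For $k\in\{m,m+1,m+2\}$, let $D_k$ be the downset of $\beta\times\beta$ generated by all $p_\tau$ and $\bar p_\tau$ with $\tau<\theta\cdot k$. These three sets are symmetric and increase with $k$. If $\sigma\ge\theta\cdot k$, then $\sigma$ is separated from every $\tau<\theta\cdot k$, so $p_\sigma\notin D_k$. By Theorem \ref{theo:mot}(2),
\begin{equation}\label{eq:lower}
o(D_k)\ge\theta\cdot k\qquad\text{and}\qquad o((\beta\times\beta)\setminus D_k)\ge\theta\cdot(n^2-k).
\end{equation}

Call a set $X\subseteq\beta\times\beta$ \emph{small} if $o(X)<\theta$. By Theorem \ref{theo:mot}(3), finite unions of small sets are small. For $i,j<n$ consider the square
\[
S_{ij}=[\delta\cdot i,\ \delta\cdot(i+1))\times[\delta\cdot j,\ \delta\cdot(j+1)),
\]
which is isomorphic to $\delta\times\delta$ and so has maximal order type $\theta$. We make two observations, both using that $\xi\otimes\delta<\theta$ for $\xi<\delta$.
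\begin{itemize}
\item The part of $\beta\times\beta$ outside the squares is small. It is a finite union of copies of $\delta\times\varepsilon$, $\varepsilon\times\delta$ and $\varepsilon\times\varepsilon$.
\item Every proper downset of a square is small. A downset of $\delta\times\delta$ that omits $(\xi,\eta)$ is contained in $(\xi\times\delta)\cup(\delta\times\eta)$.
\end{itemize}

Let $Y_k=\{(i,j)\in n\times n:S_{ij}\subseteq D_k\}$. By the observations, $D_k$ is the union of $|Y_k|$ squares and a small set. Its complement is covered by $n^2-|Y_k|$ squares and a small set. Hence
\[
o(D_k)<\theta\cdot(|Y_k|+1)\qquad\text{and}\qquad o((\beta\times\beta)\setminus D_k)<\theta\cdot(n^2-|Y_k|+1).
\]
Comparing with \eqref{eq:lower}, we get $|Y_k|=k$.

So $Y_m\subseteq Y_{m+1}\subseteq Y_{m+2}$ are symmetric downsets of $n\times n$, and each step adds exactly one point. By symmetry the added points are diagonal, say first $(i,i)$ and then $(j,j)$. Since $Y_{m+1}$ is a downset that contains $(i,i)$ but not $(j,j)$, we have $i<j$. Then $(i,j)\le(j,j)$ belongs to $Y_{m+2}$. It is not diagonal, so it already belongs to $Y_m$. But then $(i,i)\in Y_m$, a contradiction.
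\end{proof}

\subsection{The first conjecture}

Combining Theorem \ref{theo:transfer} with Lemmas \ref{lem:solvable} and \ref{lem:unsolvable} gives the following.

\begin{Theorem}\label{theo:first}
The QO-category $\C=\C_{L(P,\delta)}$ has the following properties:
\begin{enumerate}
\item $\C(\beta)$ is wqo for every $\beta<\delta\cdot(n+1)$, and in particular for $\beta=o(A)$;
\item $\C(A)$ has an infinite antichain.
\end{enumerate}
Hence {\rm(KT1)} is false.
\end{Theorem}

Strengthening the hypothesis of (KT1) does not repair it. Recall that $X$ is a \emph{better quasi-order} (bqo) if for every locally constant $h\colon[\omega]^\omega\to X$ there is $Z$ with $h(Z)\le h(Z^-)$, where $Z^-=Z\setminus\{\min Z\}$. We use the Clopen Ramsey Theorem \cite{nw-finite}: every locally constant map from $[\omega]^\omega$ to a finite set is constant on $[H]^\omega$ for some infinite $H$.

\begin{Proposition}
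If $\C=\C_{L(P,1)}$, then $\C(n)$ is bqo.
\end{Proposition}
\begin{proof}
Let $h(Z)=(a_{N(Z)},\ell_Z)$ be locally constant. Let $c_{\sigma,p}(Z)$ be the number of blocks of $h(Z)$ with level $\sigma$ and pattern exactly $p$. There are finitely many functions $N$ and $c_{\sigma,p}$, and none of them can decrease strictly along all of $Z,Z^-,Z^{--},\dots$. So there is an infinite $H$ such that each of these functions $u$ satisfies either $u(Z)=u(Z^-)$ for all $Z\in[H]^\omega$, or $u(Z)<u(Z^-)$ for all $Z\in[H]^\omega$. Put $Z=H^-$. There is a block map $\iota$ from $h(Z)$ to $h(Z^-)$ that preserves levels and patterns and twists nothing.

If $N(Z)=N(Z^-)$, then $\iota$ satisfies (M2) and we are done. Otherwise, for each level $\sigma$ choose a pattern $p_\sigma$ such that $c_{\sigma,p_\sigma}$ is strictly increasing. Then $h(Z)$ has a block of level $\sigma$ and pattern $p_\sigma$, and $h(Z^-)$ has one outside the range of $\iota$. By Lemma \ref{lem:unsolvable}, $(p_\sigma)$ is not a solution. So we can modify $\iota$ by sending one block to a lower level, in a way that is inflationary and respects (T2). The new map is $(N(Z)-1)$-falling, and $d(N(Z),N(Z^-))=N(Z)$. So it satisfies (M1).
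\end{proof}

\subsection{The second conjecture}

Theorem \ref{theo:first} says nothing about (KT2), since there $\C(A)$ is not wqo. We now let the schedule vary. Fix the finite ladder $L=L(P,1)$, and write $\C_\sqsubseteq$ for $\C_{L,\sqsubseteq}$.

\begin{Lemma}\label{lem:all-wqo}
If the schedule $\sqsubseteq$ is wqo, then $\C_\sqsubseteq(B)$ is wqo for every wqo $B$.
\end{Lemma}
\begin{proof}
There are finitely many levels. By Theorem \ref{theo:higman} and the closure of wqo's under products, every sequence $(a_{N_i},\ell_i)$ has a pair $i<j$ with $N_i\sqsubseteq N_j$ and with an inflationary block map that preserves levels and twists nothing. This map satisfies (M2).
\end{proof}

\begin{Lemma}\label{lem:bounded}
There is a countable ordinal $\gamma_0$ such that, for every schedule $\sqsubseteq$, the quasi-order $\C_\sqsubseteq(n)$ is wqo and $o(\C_\sqsubseteq(n))\le\gamma_0$.
\end{Lemma}
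\begin{proof}
Each $\C_\sqsubseteq(n)$ is wqo by Lemmas \ref{lem:unwinding} and \ref{lem:unsolvable}. For the bound, note that whether a map $a_N\to a_{N'}$ is a morphism depends only on the restriction of $\sqsubseteq$ to $\{1,\dots,N'\}$.

For a finite sequence $s$ of $n$-labelled objects, let $M(s)$ be the largest $N$ such that $a_N$ occurs in $s$, and let $M(s)=0$ if $s$ is empty. Let $T$ be the set of pairs $(s,R)$ such that $R$ is the restriction of a schedule to $\{1,\dots,M(s)\}$ and $s$ is bad for that schedule. We say that $(s',R')$ extends $(s,R)$ if $s$ is an initial segment of $s'$ and $R$ is a restriction of $R'$. This makes $T$ a countable tree.

Along an infinite branch of $T$, the relations $R$ would be restrictions of a single schedule $\sqsubseteq$, and the sequences $s$ would form an infinite bad sequence in $\C_\sqsubseteq(n)$. So $T$ is well-founded; let $\gamma_0$ be its rank. For each schedule $\sqsubseteq$, pairing $s$ with the appropriate restriction of $\sqsubseteq$ embeds the tree of finite bad sequences of $\C_\sqsubseteq(n)$ into $T$. We conclude by Theorem \ref{theo:mot}(5).
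\end{proof}

\begin{Theorem}\label{theo:second}
There is a countable ordinal $\gamma_0$ such that, for every countable ordinal $\gamma$, some QO-category $\C$ has the following properties:
\begin{enumerate}
\item $\C(B)$ is wqo for every wqo $B$;
\item $o(\C(n))\le\gamma_0$;
\item $o(\C(P))\ge\gamma$.
\end{enumerate}
Hence {\rm(KT2)} is false, even for categories that are wqo under every wqo of labels.
\end{Theorem}
\begin{proof}
Take $\gamma_0$ from Lemma \ref{lem:bounded}. We may assume that $\gamma$ is infinite. Fix a bijection $e$ from the positive integers onto $\gamma$, and let $N\sqsubseteq N'$ if $N\le N'$ and $e(N)\le e(N')$. This schedule is the intersection of two well-orders, so it is wqo. It has a linear extension of type $\gamma$.

Let $\C=\C_\sqsubseteq$. Item (1) is Lemma \ref{lem:all-wqo}, and item (2) is Lemma \ref{lem:bounded}. By Lemmas \ref{lem:solvable} and \ref{lem:winding}, the schedule embeds into $\C(P)$, which gives (3). Since $o(P)=n$, any $\gamma>\gamma_0$ refutes (KT2).
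\end{proof}

A finite chain is isomorphic to its maximal order type. So Theorems \ref{theo:first} and \ref{theo:second} determine exactly which finite label sets satisfy the conjectures.

\begin{Corollary}
For a finite partial order $A$, the following are equivalent:
\begin{enumerate}
\item {\rm(KT1)} holds for $A$ and every QO-category;
\item {\rm(KT2)} holds for $A$ and every QO-category;
\item $A$ is a chain.
\end{enumerate}
\end{Corollary}

\begin{Remark}
We do not decide whether, for a countable wqo $A$, some countable ordinal $\beta$ depending only on $A$ has the property that $\C(\beta)$ being wqo always implies that $\C(A)$ is wqo. For $A$ as in this section, Theorem \ref{theo:first} shows that such a $\beta$ would be at least $\delta\cdot(n+1)$.
\end{Remark}

\appendix

\section{When the ordinal may depend on the category}\label{app:omega1}

We prove the weak form of the reduction mentioned in the Introduction. The proof is a variant of the minimal bad sequence argument of Nash-Williams \cite{nw-trees}.

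\begin{Theorem}
Let $\C$ be a QO-category and $A$ a wqo. If $\C(A)$ is not wqo, then $\C(\beta)$ is not wqo for some countable ordinal $\beta$.
\end{Theorem}
\begin{proof}
Let $B$ consist of $\omega_1$ with a copy of $A$ placed above it. Then $\C(B)$ has a bad sequence. Call a point \emph{high} if its label is in $A$. Choose a bad sequence $(b_i,\ell_i)_{i\in\omega}$ in $\C(B)$ term by term, so that each term has as few high points as possible among those that continue the earlier terms to an infinite bad sequence. Let $\beta<\omega_1$ exceed all ordinal labels that occur. It suffices to show that no high point occurs.

Let $z\in b_j$ be high, and lower its label to $\beta$. By minimality, the modified sequence has a good pair. Lowering a label in the target cannot create a good pair, so the modified term is the source. Thus there are $k>j$ and a morphism $\varphi\colon b_j\to b_k$ that is inflationary at every point other than $z$ and satisfies $\ell_k(\varphi(z))\ge\beta$. By the choice of $\beta$, the point $\varphi(z)$ is high.

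If there is a high point, iterating this step gives indices $j_0<j_1<\cdots$, high points $z_t\in b_{j_t}$, and morphisms from $b_{j_t}$ to $b_{j_{t+1}}$ that send $z_t$ to $z_{t+1}$ and are inflationary elsewhere. Let $t<t'$. Since morphisms are injective, the composite from $b_{j_t}$ to $b_{j_{t'}}$ is inflationary at every point other than $z_t$. As the sequence is bad, $\ell_{j_t}(z_t)\not\le\ell_{j_{t'}}(z_{t'})$. This is an infinite bad sequence in $A$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{djp} D.~H.~J. de Jongh and R. Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{dumas-lopez} M. Dumas and A. Lopez, \emph{Well-quasi-ordered classes of bounded clique-width}, arXiv:2601.18571, 2026.

\bibitem{higman} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

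\bibitem{ks} I. K\v{r}\'{\i}\v{z} and J. Sgall, \emph{Well-quasiordering depends on the labels}, Acta Sci. Math. (Szeged) \textbf{55} (1991), 59--65.

\bibitem{kt} I. K\v{r}\'{\i}\v{z} and R. Thomas, \emph{On well-quasi-ordering finite structures with labels}, Graphs Combin. \textbf{6} (1990), 41--49.

\bibitem{kt-types} I. K\v{r}\'{\i}\v{z} and R. Thomas, \emph{Ordinal types in Ramsey theory and well-partial-ordering theory}, in: Mathematics of Ramsey Theory, Springer, 1990, 57--95.

\bibitem{kruskal} J.~B. Kruskal, \emph{Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture}, Trans. Amer. Math. Soc. \textbf{95} (1960), 210--225.

\bibitem{lopez} A. Lopez, \emph{Labelled well quasi ordered classes of bounded linear clique-width}, MFCS 2025, LIPIcs \textbf{345}, article 70.

\bibitem{nw-trees} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proc. Cambridge Philos. Soc. \textbf{59} (1963), 833--835.

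\bibitem{nw-finite} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{ps} F. Pakhomov and G. Sold\`a, \emph{On Nash-Williams' Theorem regarding sequences with finite range}, arXiv:2405.13842, 2024.

\bibitem{pouzet} M. Pouzet, \emph{Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 1677--1680.

\bibitem{rado} R. Rado, \emph{Partial well-ordering of sets of vectors}, Mathematika \textbf{1} (1954), 89--95.

\bibitem{schmidt} D. Schmidt, \emph{Well-partial orderings and their maximal order types}, Habilitationsschrift, Heidelberg, 1979.

\bibitem{weiermann} A. Weiermann, \emph{A computation of the maximal order type of the term ordering on finite multisets}, CiE 2009, Lecture Notes in Comput. Sci. \textbf{5635}, Springer, 2009, 488--498.

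\end{thebibliography}

\end{document}
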